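\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PIN}{\mathrm{PIN}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Cartan subalgebras and matrix units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartan subalgebras, Boolean groupoids, Twists, Feldman-Moore theorem.}
\subjclass{Primary 46L10; Secondary 22A22, 37A20.}

\begin{document}

\begin{abstract}
We give a short proof of the Feldman-Moore theorem on Cartan subalgebras in
W*-algebras. The twist is a set of partial isometries of a Hilbert space, its
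groupoid law is the product of operators, and the isomorphism sends an operator
to its matrix. The groupoid so obtained is Hausdorff and principal at every
point, and the cocycle can be taken continuous.
\end{abstract}

\maketitle

\section*{Introduction}

Feldman and Moore \cite[Theorem 1]{fm} showed that a W*-algebra $A$ with
separable predual and a Cartan subalgebra $B$ is an algebra of matrices indexed
by a measured equivalence relation, with a product twisted by a cocycle. In the
formulation of Renault \cite[Corollary 3.12]{ren:W}, the pair $(A,B)$ is
isomorphic to $(W^*(G,\Sigma,\mu),L^\infty(G^{(0)},\mu))$, where $(G,\Sigma)$ is
a second countable twisted Boolean groupoid and $\mu$ is a quasi-invariant
measure for which almost every point has trivial isotropy. The purpose of this
note is to prove this theorem directly (Corollary~\ref{fm}).

The original proof works with point maps and with identities which hold almost
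everywhere. Donsig, Fuller and Pitts \cite{dfp} avoid these by describing the
pair through an extension of inverse semigroups instead of a groupoid. The
tracial case is treated in \cite[Chapter 12]{adp}, and a version for uniform
tracial completions is given by Elliott and Niu \cite{en}. Renault's proof
\cite{ren:W} uses the non-commutative Stone equivalence to build a twisted
groupoid of germs over the spectrum of $B$. It then extends representations from
the inverse semigroup to the convolution algebra, and finally passes to a second
countable groupoid by an approximation argument.

We imitate instead the proof for $n\times n$ matrices. There one takes the
minimal projections $q_x$ of $B$, and the entries of $a$ are the corners
$q_yaq_x$. In general $B$ has no minimal projections. However, if $D$ is a
C*-subalgebra of $B$, every character $x$ of $D$ has a non-zero eigenprojection
$q_x$ in the universal representation of $A$. For a suitable $D$, and a weakly
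dense $*$-algebra $\A$ spanned by normalizers, each corner $q_y\A q_x$ has
dimension at most one. The twist is the set of elements of norm one of these
corners. It is a groupoid because operators multiply associatively. The entries
of $a$ are well defined because they are read off from $a$ itself, and
convolution is the multiplication of matrices. Thus we need neither germs, nor
the Stone equivalence, nor a representation theorem for inverse semigroups.
Countability is arranged before the groupoid is built, so no approximation of
groupoids is needed, and no null set is ever discarded. The only tools are
Gelfand theory, the spectral theorem, the GNS construction and the basic
properties of W*-algebras and of $L^\infty$.

Several ingredients are known. Lemma~\ref{four} is an operator form of
Frol\'{\i}k's decomposition \cite{fro}. The unique extension of pure states
which it implies was obtained by Pitts \cite[Section 2]{pit} for regular masas
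which are injective, and the link between unique extension and compression goes
back to Anderson \cite{and}. Section~2 amounts to a proof of the case that we
need of Kumjian's theorem on C*-diagonals \cite{kum} (see also \cite{ren:C}).
Kumjian's twist consists of linear functionals. These are the eigenfunctionals
of Donsig and Pitts \cite{dp}, they belong to the dual groupoid of
\cite{ren:dual}, and our partial isometries are their operator counterparts. The
reduction to countably many normalizers is already in \cite{fm}, the passage
from a C*-diagonal to a W*-Cartan pair is studied in \cite{lr}, and our last
step, a comparison of GNS representations, is that of
\cite[Theorem 2.22]{ren:W}. What we contribute is the short route through the
corners $q_yaq_x$. None of the results just quoted is used in the proof.

The first section recalls the definitions and chooses $D$ and $\A$. The second
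identifies $\A$ with the convolution algebra of a twisted equivalence relation
(Theorem~\ref{algebraic}). The third takes weak closures (Theorem~\ref{main})
and deduces the Feldman-Moore theorem. It ends with two complements, which are
not needed for that deduction: the realization by the Weyl twist without
separability, and the classical form with a cocycle. As in \cite{ren:W}, we deal
with the existence of the realization and not with its uniqueness. Renault's
theorem on general Stonian measure groupoids \cite[Theorem 3.8]{ren:W} is
bypassed and is not reproved.

We write $d$ and $r$ for the domain and range maps of a groupoid and $\T$ for
the circle group. Elements of a commutative C*-algebra are identified with
functions on its spectrum.

\section{Twisted Boolean groupoids and Cartan pairs}

\subsection{The W*-algebra of a twist}
We follow the conventions of \cite{ren:W}, restricted to Hausdorff groupoids
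with compact unit space $X$. Such a groupoid $G$ is \emph{Boolean} if it is
\'etale and $X$ is totally disconnected. It is \emph{principal} if all its
isotropy groups are trivial. A \emph{twist} over $G$ is a central extension of
locally compact groupoids
\[X\times\T\rightarrowtail\Sigma\stackrel{p}{\twoheadrightarrow}G\]
with $p$ continuous and open. The $*$-algebra $C_c(G,\Sigma)$ consists of the
continuous compactly supported functions on $\Sigma$ such that
$f(\theta\sigma)=\overline\theta f(\sigma)$ for $\theta\in\T$, with
\[f*g(\sigma)=\sum_\tau f(\tau)g(\tau^{-1}\sigma),\qquad
f^*(\sigma)=\overline{f(\sigma^{-1})}.\]
Here $\tau$ runs over representatives modulo $\T$ of the elements of $\Sigma$
with range $r(\sigma)$. We let $Q(f)\in C(X)$ be the restriction of $f$ to the
unit space. The functions supported in $X\times\T$ form a copy of $C(X)$.

A Radon probability measure $\mu$ on $X$ is \emph{quasi-invariant} if the
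partial homeomorphisms given by the compact open bisections of $G$ preserve its
null sets. Then $W^*(G,\Sigma,\mu)$ is the weak closure of
$\Reg(C_c(G,\Sigma))$, where $\Reg$ is the GNS representation of the state
$\mu\circ Q$. The weak closure of $\Reg(C(X))$ is $L^\infty(X,\mu)$, where $b$
acts as multiplication by $b\circ r$.

\subsection{Normalizers}
Let $B$ be a maximal abelian $*$-subalgebra of a W*-algebra $A$. We denote by
$\PIN(B)$ the set of partial isometries $u\in A$ such that $uBu^*\subset B$ and
$u^*Bu\subset B$. For such a $u$, the projections $u^*u$ and $uu^*$ lie in $B$.
Hence $\PIN(B)$ is stable under products and adjoints, $b\mapsto u^*bu$ is a
$*$-endomorphism of $B$, and
\begin{equation}\label{commute}
bu=u(u^*bu),\qquad ub=(ubu^*)u\qquad(b\in B).
\end{equation}

\begin{defn}
We call $(A,B)$ a \emph{Cartan pair} if $B$ is maximal abelian, $\PIN(B)$
generates $A$ as a W*-algebra, and there is a faithful normal conditional
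expectation $P$ of $A$ onto $B$.
\end{defn}

The maximality of $B$ enters the construction through the following lemma.

\begin{lem}\label{four}
For every $u\in\PIN(B)$, there are four projections $e_0,\dots,e_3$ in $B$, with
supremum $1$, such that $e_iue_i\in B$ for all $i$.
\end{lem}

\begin{proof}
The condition $eue=0$ passes to suprema of increasing families of projections.
By Zorn's lemma, there is a projection $e_0\in B$ which is maximal for it. Put
\[e_1=ue_0u^*,\qquad e_2=u^*e_0u,\qquad e_3=(1-e_0)(1-e_1)(1-e_2).\]
These four projections have supremum $1$. Since $e_0$ commutes with $u^*u$ and
$uu^*$, the equality $e_0ue_0=0$ gives $e_1ue_1=e_2ue_2=0$. It remains to show
that $ue_3\in B$.

We have $ue_0=e_1u$ and $e_0u=ue_2$, hence $e_3ue_0=e_0ue_3=0$. Therefore, if
$g\le e_3$ is a projection of $B$ with $gug=0$, then $(e_0+g)u(e_0+g)=0$, and
$g=0$ by maximality. Given a projection $h\in B$, take
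$g=u^*(1-h)u\,e_3h$. Then $ug=(1-h)ue_3h$ and $g\le h$, so that $gug=0$. Thus
$g=0$, and $(1-h)ue_3h=0$. Exchanging $h$ and $1-h$, we see that $ue_3$ commutes
with $h$. Since $h$ is arbitrary and $B$ is maximal abelian, $ue_3\in B$.
\end{proof}

\begin{defn}
A \emph{skeleton} of the Cartan pair $(A,B)$ is a pair $(S,D)$ where
\begin{enumerate}
\item $S$ is a subset of $\PIN(B)$ which contains $1$, is stable under products
and adjoints, and generates $A$ as a W*-algebra;
\item $D$ is a C*-subalgebra of $B$ which contains $1$, is generated by its
projections, and satisfies $s^*Ds\subset D$ for all $s\in S$;
\item for every $s\in S$, the algebra $D$ contains $P(s)$ and four projections
as in Lemma~\ref{four}.
\end{enumerate}
It is called \emph{separable} if $S$ is countable and $D$ is norm separable.
\end{defn}

For example, $(\PIN(B),B)$ is a skeleton.

\begin{lem}\label{separable}
If $A$ has a separable predual, $(A,B)$ has a separable skeleton.
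\end{lem}

\begin{proof}
The unit ball of $A$ is compact and metrizable in the $\sigma$-weak topology, so
$\PIN(B)$ has a countable $\sigma$-weakly dense subset. Let $S$ be the
$*$-semigroup generated by this subset and $1$. By the spectral theorem, each
element of $B$ lies in the norm closed span of countably many projections of
$B$. Hence there is a countable set $E$ of projections of $B$ whose norm closed
span contains $1$ and all the elements listed in (iii). Let $D$ be the
C*-algebra generated by the projections $t^*et$, where $t\in S$ and $e\in E$.
For $s\in S$, the endomorphism $b\mapsto s^*bs$ maps this set of generators into
itself, which gives (ii).
\end{proof}

\section{Algebraic realization of a Cartan pair}

We fix a skeleton $(S,D)$ and let $\A$ be the linear span of the products $sb$,
where $s\in S$ and $b\in D$. By \eqref{commute}, it is a $*$-algebra. It is
$\sigma$-weakly dense in $A$, and $P(\A)=D$.

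The spectrum $X$ of $D$ is compact and totally disconnected. For $s\in S$, let
$X_s$ be the compact open support of the projection $s^*s\in D$. For $x\in X_s$,
the formula
\[b(s\cdot x)=(s^*bs)(x)\qquad(b\in D)\]
defines a point $s\cdot x$ of $X$, which depends continuously on $x$. We have
$s\cdot(t\cdot x)=(st)\cdot x$, both sides being defined for the same $x$, and
$s^*\cdot(s\cdot x)=x$. Thus $s$ acts as a homeomorphism of $X_s$ onto
$X_{s^*}$, and the union $R$ of the graphs
\[R_s=\{(s\cdot x,x):x\in X_s\}\]
is an equivalence relation on $X$.

In this section, $A$ acts on the Hilbert space of its universal representation
as a C*-algebra. This representation need not be normal, but we only use it for
algebraic computations. For $x\in X$, let $q_x$ be the projection onto
\[\{\xi: b\xi=b(x)\xi\text{ for all }b\in D\}.\]
Then $bq_x=q_xb=b(x)q_x$ for $b\in D$, and the $q_x$ are pairwise orthogonal.
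They are non-zero: the GNS vector $\xi$ of the state $a\mapsto P(a)(x)$ of $\A$,
extended to a state of $A$, satisfies $\|b\xi-b(x)\xi\|^2=0$ for all $b\in D$.

\begin{lem}\label{units}
Let $s,t\in S$ and $x\in X$.
\begin{enumerate}
\item If $x\notin X_s$, then $sq_x=0$. If $x\in X_s$, then
$sq_x=q_{s\cdot x}s$, and this is a partial isometry with initial projection
$q_x$ and final projection $q_{s\cdot x}$.
\item For all $a\in\A$, we have $q_xaq_x=P(a)(x)q_x$.
\item Let $k=P(t^*s)\in D$. If $x\in X_s\cap X_t$ and $s\cdot x=t\cdot x$, then
$|k(x)|=1$ and $sq_x=k(x)\,tq_x$. Otherwise $k(x)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $(sq_x)^*sq_x=(s^*s)(x)q_x$, which is $q_x$ if $x\in X_s$ and $0$
otherwise. Let $x\in X_s$ and $y=s\cdot x$. By \eqref{commute},
$bsq_x=b(y)sq_x$ for all $b\in D$, so $sq_x=q_ysq_x$. In the same way
$s^*q_y=q_xs^*q_y$. Taking adjoints in the latter, we get $sq_x=q_ys$. The final
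projection is $q_yss^*q_y=q_y$.

(ii) One of the four projections attached to $s$, say $e$, has $e(x)=1$. Since
$ese\in B$, we have $ese=P(ese)=eP(s)e$. Hence
\[q_xsq_x=q_x\,ese\,q_x=P(s)(x)q_x.\]
Multiplying by $b\in D$ gives (ii) for $a=sb$, and these elements span $\A$.

(iii) By (ii), $(tq_x)^*sq_x=k(x)q_x$. In the first case, $sq_x$ and $tq_x$ have
the same final projection, and multiplication on the left by $tq_x$ gives
$sq_x=k(x)\,tq_x$. Comparing norms, $|k(x)|=1$. In the other cases,
$(tq_x)^*sq_x=0$ by (i).
\end{proof}

We define the twist as the set of operators
\[\Sigma=\{\theta sq_x:\ \theta\in\T,\ s\in S,\ x\in X_s\}.\]
By Lemma~\ref{units}(i),
\begin{equation}\label{law}
(sq_{t\cdot x})(tq_x)=stq_x,\qquad (sq_x)^*=s^*q_{s\cdot x}.
\end{equation}
Therefore $\Sigma$ is a groupoid under the product of operators, with
$\sigma^{-1}=\sigma^*$. Its units are the $q_x$, which we identify with the
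points of $X$. The map $p=(r,d)$ sends $\theta sq_x$ to $(s\cdot x,x)$. It is a
homomorphism onto $R$, and by Lemma~\ref{units}(iii) its fibres are the circles
$\T\sigma$. So $\Sigma$ is a central extension of $R$ by $X\times\T$. We put
$\Sigma_s=p^{-1}(R_s)$.

\begin{prop}\label{twist}
There are unique topologies on $R$ and $\Sigma$ for which the sets $R_s$ and
$\Sigma_s$ are open and the charts
\[X_s\to R_s,\quad x\mapsto(s\cdot x,x),\qquad\qquad
X_s\times\T\to\Sigma_s,\quad(x,\theta)\mapsto\theta sq_x\]
are homeomorphisms. With these topologies, $R$ is a principal Hausdorff Boolean
groupoid and $\Sigma$ is a twist over $R$. Both are second countable if the
skeleton is separable.
\end{prop}

\begin{proof}
The charts are bijections. By Lemma~\ref{units}(iii), the charts of $s$ and $t$
overlap exactly above the open set where $k=P(t^*s)$ does not vanish. The
transition maps are $x\mapsto x$ and $(x,\theta)\mapsto(x,k(x)\theta)$, which
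are continuous. This gives the topologies.

In the charts, $p$ is the projection $X_s\times\T\to X_s$, so it is continuous
and open. The maps $d$ and $r$ are homeomorphisms of $R_s$ onto the open sets
$X_s$ and $X_{s^*}$. In particular, the inclusion $R\to X\times X$ is
continuous. Hence $R$ is Hausdorff, and so is the circle bundle $\Sigma$. Both
are locally compact because the charts are compact. By \eqref{law}, the product
and the inverse of $\Sigma$ read
\[\big((t\cdot x,\theta),(x,\theta')\big)\mapsto(x,\theta\theta'),\qquad
(x,\theta)\mapsto(s\cdot x,\overline\theta)\]
as maps from composable pairs in $\Sigma_s\times\Sigma_t$ to $\Sigma_{st}$ and
from $\Sigma_s$ to $\Sigma_{s^*}$. They are therefore continuous, and the same
holds for $R$. The chart of $s=1$ identifies the kernel of $p$ with $X\times\T$.
Finally, if the skeleton is separable, there are countably many charts and $X$
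is metrizable.
\end{proof}

If $a=sb$, then $aq_x=b(x)sq_x$. By linearity, for all $a\in\A$ and $x\in X$,
\begin{equation}\label{column}
aq_x=\sum_{y:\,(y,x)\in R}q_yaq_x,
\end{equation}
where only finitely many terms are non-zero, and $q_yaq_x$ is a scalar multiple
of any $\sigma\in p^{-1}(y,x)$. We define the \emph{matrix} $\hat a$ of $a$, a
function on $\Sigma$, by
\[q_yaq_x=\hat a(\sigma)\,\sigma\qquad\text{where }p(\sigma)=(y,x).\]

\begin{thm}\label{algebraic}
The map $a\mapsto\hat a$ is a $*$-isomorphism of $\A$ onto $C_c(R,\Sigma)$. It
is the identity on $D=C(X)$, and $Q(\hat a)=P(a)$.
\end{thm}

\begin{proof}
The map is linear. The matrix of $sb$ takes the value $\overline\theta b(x)$ at
$\theta sq_x\in\Sigma_s$ and vanishes outside $\Sigma_s$. As $\Sigma_s$ is
compact and open, the matrices of the elements of $sD$ are exactly the elements
of $C_c(R,\Sigma)$ supported in $\Sigma_s$. The case $s=1$ gives the assertion
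about $D$. Every compact subset of $\Sigma$ is covered by finitely many of the
open and closed $\T$-invariant sets $\Sigma_s$. It follows that the image of
$\A$ is $C_c(R,\Sigma)$.

Let $a,a'\in\A$ and $p(\sigma)=(z,x)$. For each $y$ in the class of $x$, choose
$\tau_y\in p^{-1}(z,y)$. By \eqref{column},
\[q_zaa'q_x=\sum_y(q_zaq_y)(q_ya'q_x)
=\sum_y\hat a(\tau_y)\,\widehat{a'}(\tau_y^{-1}\sigma)\,\sigma
=(\hat a*\widehat{a'})(\sigma)\,\sigma.\]
Also $q_za^*q_x=(q_xaq_z)^*=\overline{\hat a(\sigma^{-1})}\,\sigma$. So the map
is a $*$-homomorphism. The equality $Q(\hat a)=P(a)$ is Lemma~\ref{units}(ii).
If $\hat a=0$, then $P(a^*a)=Q(\hat a^**\hat a)=0$, and $a=0$ because $P$ is
faithful.
\end{proof}

\section{Measured realization of a Cartan pair}

\subsection{The Feldman-Moore theorem}

\begin{thm}\label{main}
Let $(S,D)$ be a skeleton of a Cartan pair $(A,B)$ and let $(R,\Sigma)$ be its
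twisted groupoid. Let $m$ be a faithful normal state of $B$ and let $\mu$ be the
Radon measure on $X$ given by its restriction to $D$. Then $\mu$ is
quasi-invariant, and $a\mapsto\Reg(\hat a)$ extends to an isomorphism
\[\Phi:A\to W^*(R,\Sigma,\mu)\]
which maps $B$ onto $L^\infty(X,\mu)$.
\end{thm}

\begin{proof}
Since $P$ is normal, $D=P(\A)$ is $\sigma$-weakly dense in $B$. The GNS
representation of $m$ therefore identifies $B$ with the weak closure of $C(X)$
on $L^2(X,\mu)$, that is, with $L^\infty(X,\mu)$. For $s\in S$, the normal
functional $b\mapsto m(s^*bs)$ has a density $\rho_s\in L^1(X,\mu)$. Thus
\[\int_{X_s}b(s\cdot x)\,d\mu(x)=\int_X b\rho_s\,d\mu\qquad(b\in C(X)),\]
and the image of $\mu_{|X_s}$ under $s$ is absolutely continuous with respect to
$\mu$. The same holds for $s^*$. Every compact open bisection is covered by
finitely many $R_s$, so $\mu$ is quasi-invariant.

Let $(H,\pi,\xi)$ be the GNS triple of the faithful normal state $m\circ P$ of
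$A$. Then $\pi$ is an isomorphism of $A$ onto a von Neumann algebra in which
$\pi(\A)$ is weakly dense. In particular, $\pi(\A)\xi$ is dense in $H$. By
Theorem~\ref{algebraic}, $m(P(a))=\mu(Q(\hat a))$ for $a\in\A$. Hence
$\pi(a)\xi\mapsto\hat a$ extends to a unitary $U$ from $H$ onto the space of
$\Reg$, and $U\pi(a)U^*=\Reg(\hat a)$ for $a\in\A$. We define
$\Phi=U\pi(\cdot)U^*$. Taking the weak closures of the images of $\A$ and $D$,
we get $\Phi(A)=W^*(R,\Sigma,\mu)$ and $\Phi(B)=L^\infty(X,\mu)$.
\end{proof}

\begin{cor}[Feldman-Moore]\label{fm}
Every Cartan pair $(A,B)$ such that $A$ has a separable predual is isomorphic to
a pair $(W^*(G,\Sigma,\mu),L^\infty(G^{(0)},\mu))$, where $(G,\Sigma)$ is a
second countable twisted Boolean groupoid and $\mu$ is a quasi-invariant
probability measure. One can take $G$ Hausdorff, with compact unit space and
with trivial isotropy at every point. In particular, the measure groupoid
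$(G,\mu)$ is principal.
\end{cor}

\begin{proof}
The algebra $B$ has a separable predual, hence a faithful normal state. Apply
Proposition~\ref{twist} and Theorem~\ref{main} to the skeleton of
Lemma~\ref{separable}.
\end{proof}

\subsection{The Weyl twist and the cocycle}

The \emph{Weyl twist} $\Sigma(B)$ of \cite{ren:W} is the set of classes $[s,x]$,
where $s\in\PIN(B)$ and $x$ is a point of the spectrum of $B$ lying in $X_s$.
One has $[s,x]=[t,x]$ when $sb=tb'$ for some partial isometries $b,b'\in B$ with
$b(x)=b'(x)=1$. The product is $[s,t\cdot x][t,x]=[st,x]$. The sets
$\{[\theta s,x]:x\in X_s,\ \theta\in W\}$, with $W$ open in $\T$, form a base of
the topology. Finally, $G(B)=\Sigma(B)/\T$.

\begin{cor}[{\cite[Theorem 2.22]{ren:W}}]
Let $(A,B)$ be any Cartan pair. Let $m$ be a faithful normal state of $B$ and
let $\mu$ be the corresponding measure on the spectrum of $B$. Then there is an
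isomorphism of $A$ onto $W^*(G(B),\Sigma(B),\mu)$ which maps $B$ onto
$C(G(B)^{(0)})$ and sends each $a$ in the span of $\PIN(B)B$ to the function
$[s,x]\mapsto P(s^*a)(x)$.
\end{cor}

\begin{proof}
We apply Theorem~\ref{main} to the skeleton $(\PIN(B),B)$. The map
$[s,x]\mapsto sq_x$ is a well defined $\T$-equivariant homomorphism of
$\Sigma(B)$ onto $\Sigma$. Suppose that $sq_x=tq_x$ and let $k=P(t^*s)$. By
Lemma~\ref{units}(iii), $k$ is a partial isometry, $k(x)=1$, and
$(s|k|-tk)q_z=0$ for all $z\in X$. Hence $s|k|=tk$ by Theorem~\ref{algebraic},
and $[s,x]=[t,x]$. So the map is bijective. It sends the above base to a base of
the topology of $\Sigma$, because $\PIN(B)$ contains the projections of $B$.
Lastly, $P(s^*a)(x)q_x=(sq_x)^*aq_x=\hat a(sq_x)q_x$.
\end{proof}

Let now $R$ be a Borel equivalence relation with countable classes on a standard
Borel space, $\mu$ a quasi-invariant probability measure and $c$ a normalized
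$\T$-valued Borel $2$-cocycle. Let $\nu$ be the measure on $R$ obtained by
integrating the counting measures of the fibres of $d$ against $\mu$. The
algebra $M(R,c)$ of \cite{fm} is the von Neumann algebra on $L^2(R,\nu)$
generated by the operators
\[(L_f\xi)(z,x)=\sum_yf(z,y)\,\xi(y,x)\,c(z,y,x).\]
Here $f$ is a bounded Borel function whose rows and columns have a bounded
number of non-zero entries.

\begin{cor}
Every Cartan pair $(A,B)$ such that $A$ has a separable predual is isomorphic to
a pair $(M(R,c),L^\infty(X,\mu))$. One can take for $R$ the groupoid of
Corollary~\ref{fm}, and $c$ continuous.
\end{cor}

\begin{proof}
Take a separable skeleton, with $S=\{s_0=1,s_1,s_2,\dots\}$. The relation $R$
has countable classes and is the union of the compact subsets $R_{s_n}$ of
$X\times X$. So it is Borel, and its two topologies define the same Borel sets.
Put $v(y,x)=s_nq_x$, where $n$ is the least index such that $(y,x)\in R_{s_n}$.
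The $R_{s_n}$ are open and closed in $R$, so $v$ is a continuous section of $p$.
Embed $X$ in the real line and replace $v(y,x)$ by $v(x,y)^*$ when $y<x$. Since
the diagonal is open in $R$, the new section is still continuous. The equation
\[v(z,y)v(y,x)=c(z,y,x)\,v(z,x)\]
defines a continuous $\T$-valued function $c$. It is a cocycle by associativity,
and it equals $1$ when two of its arguments coincide.

The map $f\mapsto f\circ v$ identifies the space of $\Reg$ with $L^2(R,\nu)$,
and $\Reg(f)$ with $L_{f\circ v}$. Hence $\Phi(A)\subset M(R,c)$. Conversely,
let $f$ be as in the definition of $M(R,c)$. If $f$ is supported in $R_s$, then
$L_f=\Phi(sb)$ for some $b\in L^\infty(X,\mu)=B$. In general, let $f_n$ be the
product of $f$ by the characteristic function of
$R_{s_0}\cup\dots\cup R_{s_n}$. Then $L_{f_n}\in\Phi(A)$, and $L_{f_n}$ tends
strongly to $L_f$ by dominated convergence.
\end{proof}

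\begin{thebibliography}{99}

\bibitem{adp} C.~Anantharaman-Delaroche and S.~Popa, \textit{An introduction to
${\rm II}_1$ factors}, preprint.

\bibitem{and} J.~Anderson, \textit{Extensions, restrictions, and representations
of states on C*-algebras}, Trans. Amer. Math. Soc. \textbf{249} (1979),
303--329.

\bibitem{dfp} A.~Donsig, A.~Fuller and D.~Pitts, \textit{Von Neumann algebras
and extensions of inverse semigroups}, Proc. Edinburgh Math. Soc. \textbf{60}
(2017), 57--97.

\bibitem{dp} A.~Donsig and D.~Pitts, \textit{Coordinate systems and bounded
isomorphisms}, J. Operator Theory \textbf{59} (2008), 359--416.

\bibitem{en} G.~Elliott and Z.~Niu, \textit{Uniform measure equivalence
relations, hyperfiniteness, and Cartan pairs}, arXiv:2611.40364.

\bibitem{fm} J.~Feldman and C.~Moore, \textit{Ergodic equivalence relations,
cohomology, and von Neumann algebras, II}, Trans. Amer. Math. Soc. \textbf{234}
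(1977), 325--359.

\bibitem{fro} Z.~Frol\'{\i}k, \textit{Fixed points of maps of extremally
disconnected spaces and complete Boolean algebras}, Bull. Acad. Polon. Sci.
S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 269--275.

\bibitem{kum} A.~Kumjian, \textit{On C*-diagonals}, Canad. J. Math. \textbf{38}
(1986), 969--1008.

\bibitem{lr} X.~Li and J.~Renault, \textit{Cartan subalgebras in C*-algebras.
Existence and uniqueness}, arXiv:1703.10505.

\bibitem{pit} D.~Pitts, \textit{Structure for regular inclusions},
arXiv:1202.6413.

\bibitem{ren:dual} J.~Renault, \textit{Two applications of the dual groupoid of
a C*-algebra}, Lecture Notes in Mathematics, Vol.~\textbf{1132}, Springer, 1985,
434--445.

\bibitem{ren:C} J.~Renault, \textit{Cartan subalgebras in C*-algebras}, Irish
Math. Soc. Bulletin \textbf{61} (2008), 29--63.

\bibitem{ren:W} J.~Renault, \textit{Cartan subalgebras in W*-algebras},
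arXiv:2403.17621.

\end{thebibliography}
\end{document}
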